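\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mfK}{\mathfrak{K}}
\newcommand{\dia}{\Diamond}

\begin{document}

\title{On diamond-closed sets of arcs in a modular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of arcs in the cover graph of a lattice is diamond-closed if it contains all four arcs of a diamond whenever it contains the upper two or the lower two. Such sets arise from rational relations among the pseudo-roots of a polynomial over a division ring. Retakh and Saks proved that, in a finite modular lattice, they are exactly the unions of cover graphs of disjoint cover-preserving sublattices.

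We give a short proof of this theorem. It applies an elementary exchange argument for paths twice, first in the whole lattice and then in a principal filter. It uses neither the height function nor a formula for distances, and it is valid in every modular lattice, finite or not.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial over a division ring $R$, in a central variable $t$, may split into linear factors in many different ways. An element $\xi\in R$ for which $p=q_1(t-\xi)q_2$ with $q_1,q_2\in R[t]$ is called a {\em pseudo-root} of $p$. The rational relations among pseudo-roots have been studied by Gelfand and Retakh \cite{GR}, by Gelfand, Gelfand, Retakh and Wilson \cite{GGRW}, and by Retakh and Saks \cite{RS}. The basic relation already appears in degree two.

\begin{example}
\label{example:quadratic}
Suppose that $(t-a)(t-c)=(t-b)(t-d)$ with $a\neq b$. Comparing coefficients gives $a-b=d-c$ and $ac=bd$. Writing $e$ for the common difference, we obtain
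$$
c=e^{-1}be,\qquad d=e^{-1}ae.
$$
Thus each of the pairs $\{a,b\}$ and $\{c,d\}$ can be expressed rationally through the other.
\end{example}

The monic right divisors of $p$ form a modular lattice, and a cover $(t-\xi)q\rightarrow q$ in this lattice carries the pseudo-root $\xi$. The two factorizations in Example~\ref{example:quadratic} trace out a {\em diamond} in the cover graph, and the upper and lower halves of the diamond determine each other. One is therefore led to ask which arcs can be obtained from a given set by repeatedly completing diamonds.

The main theorem of Retakh and Saks \cite[Theorem 3.3]{RS} answers this for finite modular lattices: a set of arcs is closed under completing diamonds if and only if each of its components is the cover graph of a cover-preserving sublattice. From it they derive a procedure for computing the closure of any set of arcs. Ramani \cite{Ra} has since classified the smallest generating sets in Boolean lattices. A related result of Donnelly \cite{D} concerns colorings of the arcs of a finite modular lattice in which opposite arcs of a diamond receive the same color. It says that the components formed by any given set of colors are sublattices. These components are diamond-closed, but not every connected diamond-closed set arises in this way: on the lattice $M_3$, for instance, all such colorings are constant.

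The difficult point in the theorem is that a connected diamond-closed set $S$ which contains the vertices $x$ and $y$ must also contain the vertex $x\wedge y$. By completing diamonds one can turn any path from $x$ to $y$ into a path that first descends and then ascends. Its lowest vertex is a lower bound of $x$ and $y$, but need not be the greatest one. Retakh and Saks deal with this metrically, in five steps \cite[3.4--3.8]{RS}. Using the height function, they compute distances in the cover graph and locate the turning points of shortest paths. They then show by induction that $S$ contains a path from $x$ to $y$ that is shortest in the whole lattice.

In this paper we show that the metric argument can be dropped. We first turn the path into one that {\em ascends} and then descends. This path lies in the sublattice $\{z:z\geq x\wedge y\}$. Working inside that sublattice, we turn it into a path that descends and then ascends, and now the lowest vertex can only be $x\wedge y$.

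The exchange argument used to reshape paths (Lemma~\ref{lemma:exchange}) is not new. It is the classical derivation of the Church--Rosser property from the diamond property, see Newman \cite{N}. It appears in \cite[Lemma 3.7]{RS} for paths that are shortest in the whole lattice, and as the construction of mountain and valley paths in \cite{D,DDDS}. The simplification comes from applying it a second time inside a filter (Lemma~\ref{lemma:meet}). All that we use is proved below.

\section{Preliminaries}

We mostly follow the terminology of \cite{RS}, but lattices are not assumed to be finite.

\subsection{Cover graphs and sublattices}

Let $L$ be a lattice. Its {\em cover set} $C_L$ consists of the arcs $y\rightarrow x$ such that $y$ covers $x$. For $S\subseteq C_L$, let $V(S)$ be the set of endpoints of arcs of $S$.

A {\em path in $S$} is a sequence $x_0,\ldots,x_n$, with $n\geq 0$, in which consecutive terms are joined by an arc of $S$ in one direction or the other. The $i$th step is {\em up} if $x_{i-1}<x_i$ and {\em down} otherwise. A path is {\em directed} if all its steps are down. An {\em up-down} path consists of up steps followed by down steps, and a {\em down-up} path of down steps followed by up steps; either part may be empty. The set $S$ is {\em connected} if any two elements of $V(S)$ are joined by a path in $S$. The maximal nonempty connected subsets of $S$ are its {\em arc-components}. Their vertex sets, which are pairwise disjoint, are its {\em vertex-components}.

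For $K\subseteq L$, let $C_L[K]$ be the set of arcs of $C_L$ with both ends in $K$, and let $\langle K\rangle$ be the sublattice generated by $K$. Any sublattice $K$ satisfies $C_L[K]\subseteq C_K$, and $K$ is called {\em cover-preserving} if equality holds. A {\em CS-packing} is a family of pairwise disjoint cover-preserving sublattices. For a family $\mfK$ of sublattices we put $C_L[\mfK]=\bigcup_{K\in\mfK}C_L[K]$.

\subsection{Diamond-closure}

A {\em diamond} is a subset of $C_L$ of the form
$$
\{a\rightarrow b,\ a\rightarrow c,\ b\rightarrow d,\ c\rightarrow d\},\qquad b\neq c.
$$
Since $b$ and $c$ are incomparable, necessarily $a=b\vee c$ and $d=b\wedge c$. The first two arcs form the {\em out-V} of the diamond, and the last two its {\em in-V}. A set $S\subseteq C_L$ is {\em diamond-closed} if it contains every diamond whose out-V or in-V it contains. Intersections of diamond-closed sets are clearly diamond-closed, so every $A\subseteq C_L$ lies in a least diamond-closed set $\dia(A)$.

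\begin{proposition}
\label{prop:easy}
Let $L$ be any lattice.
\begin{enumerate}
\item If $K$ is a sublattice, then $C_L[K]$ is diamond-closed.
\item If $S=\bigcup_i S_i\subseteq C_L$ and the sets $V(S_i)$ are pairwise disjoint, then $S$ is diamond-closed if and only if every $S_i$ is.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $C_L[K]$ contains either V of the diamond above, then $b,c\in K$, so $b\vee c,\ b\wedge c\in K$. (2) A diamond and its two V's are connected, and a connected subset of $S$ lies in a single $S_i$.
\end{proof}

\subsection{Modular lattices}

The lattice $L$ is {\em modular} if $z\vee(c\wedge b)=(z\vee c)\wedge b$ whenever $z\leq b$. Reversing the order preserves modularity and diamond-closed sets, so we may argue by duality. Modularity enters only through the following standard fact.

\begin{proposition}
\label{prop:modular}
In a modular lattice, if $a$ covers two distinct elements $b$ and $c$, then $b$ and $c$ both cover $b\wedge c$.
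\end{proposition}

\begin{proof}
As $b$ and $c$ are incomparable, $b\wedge c<b$. Let $b\wedge c\leq z\leq b$. Then $c\leq z\vee c\leq a$, so $z\vee c$ is $c$ or $a$. Hence $z=z\vee(c\wedge b)=(z\vee c)\wedge b$ is $c\wedge b$ or $b$. Thus $b$ covers $b\wedge c$, and by symmetry so does $c$.
\end{proof}

\section{Diamond-closure in a modular lattice}

From now on $L$ is a modular lattice.

\subsection{Diamond-closed sets}

For finite $L$, the following is \cite[Theorem 3.3]{RS}.

\begin{theorem}
\label{thm:main}
For $S\subseteq C_L$, the following conditions are equivalent.
\begin{enumerate}
\item $S$ is diamond-closed.
\item Every arc-component of $S$ has the form $C_L[K]$ with $K$ a cover-preserving sublattice.
\item $S=C_L[\mfK]$ for a CS-packing $\mfK$.
\end{enumerate}
When they hold, one may take for $\mfK$ the family of vertex-components of $S$.
\end{theorem}

By Proposition~\ref{prop:easy}, each of (2) and (3) implies (1). For the converse we need two lemmas.

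\begin{lemma}
\label{lemma:exchange}
If a diamond-closed set $S$ contains a path from $x$ to $y$, then it contains a down-up path and an up-down path from $x$ to $y$.
\end{lemma}

\begin{proof}
Record the steps of a path as a word in the letters $\mathsf D$ (down) and $\mathsf U$ (up). Among the paths in $S$ from $x$ to $y$ of least length, choose one whose word comes first alphabetically. Suppose that this word contains $\mathsf{UD}$, say along the vertices $b,a,c$. Then $a\rightarrow b$ and $a\rightarrow c$ belong to $S$, and $b\neq c$ because the length is least. By Proposition~\ref{prop:modular} these two arcs are the out-V of a diamond with bottom $b\wedge c$, and this diamond lies in $S$. Replacing $a$ by $b\wedge c$ gives a path in $S$ whose word has $\mathsf{DU}$ in place of $\mathsf{UD}$, contrary to our choice. So the chosen path is down-up. The other assertion is dual.
\end{proof}

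\begin{lemma}
\label{lemma:meet}
If a diamond-closed set $S$ contains a path from $x$ to $y$, then it contains a directed path from $x$ to $x\wedge y$ and a directed path from $x\vee y$ to $x$.
\end{lemma}

\begin{proof}
The set $F=\{z\in L:z\geq x\wedge y\}$ is a sublattice, so $S'=S\cap C_L[F]$ is diamond-closed. By Lemma~\ref{lemma:exchange}, $S$ contains an up-down path from $x$ to $y$. Each vertex of this path is $\geq x$ or $\geq y$, so the path lies in $S'$. By Lemma~\ref{lemma:exchange} applied to $S'$, there is a down-up path from $x$ to $y$ in $S'$. Its lowest vertex is a lower bound of $x$ and $y$ that belongs to $F$, and therefore equals $x\wedge y$. The descending part is the first required path. The second is obtained dually.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). Let $T$ be an arc-component of $S$, and put $K=V(T)$. A path in $S$ that meets $K$ lies in $T$, so Lemma~\ref{lemma:meet} shows that $K$ is a sublattice. If $x$ covers $y$ in $K$, then $x\wedge y=y$, and the same lemma gives a directed path from $x$ to $y$ in $T$. Its vertices belong to $K$, so it is a single arc. Hence
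$$
C_K\subseteq T\subseteq C_L[K]\subseteq C_K,
$$
that is, $K$ is cover-preserving and $T=C_L[K]$. This proves (2), and since the vertex-components are pairwise disjoint it also proves (3) and the last assertion.
\end{proof}

\begin{remark}
For finite $L$ with height function $h$, Lemma~\ref{lemma:meet} joins $x$ to $y$ within $S$ by a path of length $h(x)+h(y)-2h(x\wedge y)$. This is the distance from $x$ to $y$ in $C_L$ \cite[Proposition 3.5]{RS}. So \cite[Lemma 3.8]{RS}, the central step of the original proof, is now a by-product.
\end{remark}

\subsection{Constructing the diamond-closure}

For completeness we deduce the procedure of \cite[Theorem 3.11]{RS} for finding $\dia(A)$. Let $A\subseteq C_L$ have finitely many components.

\begin{enumerate}
\item Start with the family $\mfK$ of all sublattices $\langle Y\rangle$, where $Y$ is a vertex-component of $A$.
\item As long as two distinct members $K,K'$ of $\mfK$ intersect, replace the two of them by $\langle K\cup K'\rangle$.
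\end{enumerate}

\begin{theorem}
\label{thm:procedure}
The procedure stops, and the final family $\mfK$ consists of the vertex-components of $\dia(A)$. In particular it is a CS-packing, and $\dia(A)=C_L[\mfK]$.
\end{theorem}

\begin{proof}
Each replacement decreases $|\mfK|$, so the procedure stops. By Theorem~\ref{thm:main}, the vertex-components of $\dia(A)$ form a family $\mathfrak J$ of disjoint sublattices. It follows that, initially and after each replacement, every member of $\mfK$ is contained in a member of $\mathfrak J$. Also $A\subseteq C_L[\mfK]$ at all times.

At the end the members of $\mfK$ are disjoint, so $C_L[\mfK]$ is diamond-closed by Proposition~\ref{prop:easy}, and hence contains $\dia(A)$. Consequently every member of $\mathfrak J$ is contained in a member of $\mfK$. Two families of disjoint nonempty sets that refine each other are equal, so $\mfK=\mathfrak J$. The rest follows from Theorem~\ref{thm:main}.
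\end{proof}

When $A$ has one component no replacement occurs, and we recover \cite[Corollary 3.10]{RS}.

\begin{corollary}
If $A\subseteq C_L$ is nonempty and connected, then $\langle V(A)\rangle$ is cover-preserving and $\dia(A)=C_L[\langle V(A)\rangle]$.
\end{corollary}

\end{document}
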